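# Moerdijk's theorem on Connes–Kreimer algebras from a 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk showed that, for a Hopf operad $\mathbb P$, the initial $\mathbb P$-algebra with a linear endomorphism carries a family of Hopf structures. We observe that his definitions and hypotheses together say that the coproduct and counit intertwine tensor powers of one 2×2 matrix. All coalgebra axioms then follow at once, with none expanded or checked separately. The same proof works under a weaker hypothesis, which we show is also necessary.

## 1. The theorem and what is new

### Setting

As in [M], let $(\mathcal C,\otimes,k)$ be a symmetric monoidal additive category with countable sums and quotients by finite group actions, with $\otimes$ additive in each variable. Its morphisms are called *linear maps*. We suppress associativity and unit constraints.

Let $\mathbb P$ be a Hopf operad on $\mathcal C$, that is, an operad of counital coalgebras. "Algebra" means $\mathbb P$-algebra. The coproducts and counits of the $\mathbb P(n)$ make algebras a monoidal category under $\otimes$, with unit $k$. By definition, a *Hopf $\mathbb P$-algebra* is a coassociative counital coalgebra in this category. As in [M], no antipode is required.

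Let $(H,\lambda)$ be the initial algebra with a linear endomorphism. This means:

> **(U)** For every algebra $X$ and linear map $\alpha:X\to X$, there is exactly one algebra map $f:H\to X$ with $f\lambda=\alpha f$.

Given linear maps $\sigma_1,\sigma_2:H\to H$, use (U) to define algebra maps $\varepsilon:H\to k$ and $\Delta:H\to H\otimes H$ by
$$
\varepsilon\lambda=0,\qquad \Delta\lambda=(\sigma_1\otimes\lambda+\lambda\otimes\sigma_2)\Delta. \tag{1}
$$

**Theorem 1** (Moerdijk [M, Theorem 3.4]). *If*
$$
\varepsilon\sigma_i=\varepsilon,\qquad \Delta\sigma_i=(\sigma_i\otimes\sigma_i)\Delta\qquad(i=1,2), \tag{2}
$$
*then $(H,\Delta,\varepsilon)$ is a Hopf $\mathbb P$-algebra.*

### Previous proofs

Connes and Kreimer [CK] proved the case of their coproduct on rooted trees by induction. Foissy [F] treated planar decorated trees. Van der Laan and Moerdijk [LM] extended the construction of [M] to operations of higher arity.

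The simplest proof of the full theorem that I know is Moerdijk's own. He checks by expansion that $\mathrm{id}\otimes\varepsilon$ and $\varepsilon\otimes\mathrm{id}$ respect the endomorphisms. He then introduces a three-term operator $\nu$ on $H^{\otimes3}$ and checks by expansion that both iterated coproducts carry $\lambda$ to $\nu$. These are four verifications, two written out and two symmetric to them. Property (U) finishes the proof.

### What is new

1. **A simpler proof (§2).** The operator $\nu$ and all four verifications disappear. The only calculation involving $\lambda,\sigma_1,\sigma_2$ is squaring a triangular matrix, and the counit and coassociativity laws have one common proof.
2. **The sharp hypothesis (§4).** The proof never uses that the matrix is triangular. Dropping triangularity gives a necessary and sufficient condition, strictly weaker than (2).

The use of (U) is Moerdijk's idea. Encoding twisted derivations by triangular matrices is classical in ring theory, and our matrix is an operator version of a multiplicative matrix in Manin's sense [Ma]. The last step adapts the folklore fact that an initial object of a monoidal category is a coalgebra. I could not search the literature, so the comparison and the novelty claims are relative to the work I remember.

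## 2. Proof of Theorem 1

Consider 2×2 matrices whose four entries are linear endomorphisms of one algebra. Multiply them by the usual rule, using $\otimes$ on entries:
$$
(A\boxtimes B)_{ij}=\sum_r A_{ir}\otimes B_{rj}.
$$
Since $\otimes$ is associative and biadditive, this matrix product is associative, with unit $I=\operatorname{diag}(\mathrm{id}_k,\mathrm{id}_k)$.

An *arrow* $f:A\to A'$ is a map of the underlying algebras with $fA_{ij}=A'_{ij}f$ for all $i,j$. Arrows compose. If $g:B\to B'$ is another arrow, then $f\otimes g$ is an arrow $A\boxtimes B\to A'\boxtimes B'$, because it intertwines each summand $A_{ir}\otimes B_{rj}$ with $A'_{ir}\otimes B'_{rj}$.

Now put
$$
M=\begin{pmatrix}\sigma_1&\lambda\\0&\sigma_2\end{pmatrix},
\qquad\text{so that}\qquad
M\boxtimes M=\begin{pmatrix}\sigma_1\otimes\sigma_1&\ \sigma_1\otimes\lambda+\lambda\otimes\sigma_2\\0&\sigma_2\otimes\sigma_2\end{pmatrix}.
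$$
Equations (1) and (2) say exactly that
$$
\varepsilon:M\to I\quad\text{and}\quad\Delta:M\to M\boxtimes M\quad\text{are arrows.} \tag{3}
$$
By (U), **there is at most one arrow from $M$ to any matrix $A$**, since such an arrow satisfies $f\lambda=A_{12}f$. Hence the arrows
$$
(\Delta\otimes\mathrm{id})\Delta,\ \ (\mathrm{id}\otimes\Delta)\Delta\ :\ M\to M\boxtimes M\boxtimes M
$$
are equal, and so are the arrows
$$
(\varepsilon\otimes\mathrm{id})\Delta,\ \ (\mathrm{id}\otimes\varepsilon)\Delta,\ \ \mathrm{id}\ :\ M\to M. \qquad\blacksquare
$$

This is the whole proof. The remaining sections are complements.

## 3. The companion statements in [M]

We include these for completeness. The first two arguments are essentially Moerdijk's.

**Naturality in the operad.** Let $\mathbb Q\to\mathbb P$ be a map of Hopf operads. Let $(K,\mu)$ be the initial $\mathbb Q$-algebra with an endomorphism, and $j:K\to H$ the canonical map. Suppose $K$ and $H$ carry pairs satisfying (2), and $j$ intertwines these pairs. Then $j$ is an arrow $M_K\to M_H$ over $\mathbb Q$. Uniqueness of arrows out of $M_K$ gives $\Delta j=(j\otimes j)\Delta$ and $\varepsilon j=\varepsilon$.

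**The universal cocycle** [M, Theorem 4.2]. Suppose the $\sigma_i$ in Theorem 1 are components of *natural twisting functions*. That is, they are defined on every Hopf $\mathbb P$-algebra, commute with augmented algebra maps, and are the identity on $k$. Let $B$ be a Hopf $\mathbb P$-algebra and $\gamma:B\to B$ a linear map with
$$
\Delta_B\gamma=\Gamma\Delta_B,\qquad \Gamma=\sigma_1\otimes\gamma+\gamma\otimes\sigma_2.
$$
*Then the unique algebra map $c:H\to B$ with $c\lambda=\gamma c$ is a coalgebra map.*

Indeed, naturality gives $\varepsilon_B\sigma_i=\varepsilon_B$. Applying $\varepsilon_B\otimes\varepsilon_B$ to the displayed equation therefore gives $\varepsilon_B\gamma=2\varepsilon_B\gamma$. So $\varepsilon_B\gamma=0$, and $\varepsilon_Bc=\varepsilon$ by (U). By naturality, $c$ commutes with the $\sigma_i$. Both $\Delta_Bc$ and $(c\otimes c)\Delta$ now solve $f\lambda=\Gamma f$, so they agree by (U).

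**The two-parameter family.** For a scalar $q\in\operatorname{End}(k)$, let $\theta_q:H\to H$ be the algebra map with $\theta_q\lambda=q\lambda\theta_q$. *Every pair $\sigma_i=\theta_{q_i}$ satisfies (2).*

Indeed, (U) gives $\varepsilon\theta_q=\varepsilon$ and $\theta_q\theta_r=\theta_{qr}=\theta_r\theta_q$. Thus $\Delta\theta_q$ and $(\theta_q\otimes\theta_q)\Delta$ both solve
$$
f\lambda=q(\sigma_1\otimes\lambda+\lambda\otimes\sigma_2)f,
$$
so they agree. For commutative algebras over a field, $H$ is the algebra of rooted trees and $\theta_q(T)=q^{|T|}T$. The choice $(q_1,q_2)=(1,0)$ gives the Connes–Kreimer coproduct.

## 4. The matrix condition is necessary

**Theorem 2.** *Let $\sigma_1,\sigma_2:H\to H$ be arbitrary linear maps, and define $\varepsilon,\Delta$ by (1). Then $(H,\Delta,\varepsilon)$ is a Hopf $\mathbb P$-algebra if and only if (3) holds for*
$$
M=\begin{pmatrix}\sigma_1&\lambda\\ \tau&\sigma_2\end{pmatrix}
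$$
*with some linear map $\tau:H\to H$.*

*Proof.* The argument following (3) proves sufficiency verbatim.

Conversely, assume the coalgebra axioms. For linear maps $f,g$ with source $H$, put $f*g=(f\otimes g)\Delta$. This product is associative with unit $\varepsilon$, and (1) gives
$$
\Delta\lambda=\sigma_1*\lambda+\lambda*\sigma_2. \tag{4}
$$

*Step 1: $\lambda$ can be cancelled.* We use the argument of Lambek's fixed point lemma [L]. Let
$$
F=\coprod_{n\ge0}\mathbb P(n)\otimes_{\Sigma_n}H^{\otimes n}
$$
be the free algebra on the object $H$, with canonical map $\eta:H\to F$. Let $m:F\to H$ be the algebra map with $m\eta=\lambda$. By (U), there is an algebra map $\psi:H\to F$ with $\psi\lambda=\eta m\psi$. Then $m\psi$ commutes with $\lambda$, so $m\psi=\mathrm{id}$ and $\psi\lambda=\eta$.

Projection onto the summand $n=1$, followed by the counit of $\mathbb P(1)$, is a linear map $p:F\to H$ with $p\eta=\mathrm{id}$. So $\phi=\varepsilon p\psi$ satisfies $\phi\lambda=\varepsilon$. Consequently
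$$
(\phi\otimes\mathrm{id})(\lambda*f)=f=(\mathrm{id}\otimes\phi)(f*\lambda),
$$
and $\lambda$ can be cancelled on either side of a $*$-product.

*Step 2: the diagonal entries.* Applying $\varepsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varepsilon$ to (4) gives $(\varepsilon\sigma_1)*\lambda=\lambda=\lambda*(\varepsilon\sigma_2)$. By cancellation, $\varepsilon\sigma_i=\varepsilon$.

Put $D_i=\Delta\sigma_i-\sigma_i*\sigma_i$. Applying $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ to (4) gives
$$
(\Delta\sigma_1)*\lambda+(\Delta\lambda)*\sigma_2=\sigma_1*(\Delta\lambda)+\lambda*(\Delta\sigma_2).
$$
By (4), this reduces to $D_1*\lambda=\lambda*D_2$. Define $\tau=(\mathrm{id}\otimes\phi)D_2$. Applying $\mathrm{id}\otimes\mathrm{id}\otimes\phi$ yields $D_1=\lambda*\tau$. Substituting back and cancelling $\lambda$ yields $D_2=\tau*\lambda$. Thus
$$
\Delta\sigma_1=\sigma_1*\sigma_1+\lambda*\tau,\qquad
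\Delta\sigma_2=\tau*\lambda+\sigma_2*\sigma_2. \tag{5}
$$

*Step 3: the lower left entry.* First, $\varepsilon\tau=\phi(\varepsilon\otimes\mathrm{id})D_2=\phi(\sigma_2-\sigma_2)=0$. Next, coassociativity applied to the first equation of (5) gives
$$
(\Delta\sigma_1)*\sigma_1+(\Delta\lambda)*\tau=\sigma_1*(\Delta\sigma_1)+\lambda*(\Delta\tau).
$$
By (4) and (5), this reduces to $\lambda*(\tau*\sigma_1+\sigma_2*\tau)=\lambda*(\Delta\tau)$. Hence $\Delta\tau=\tau*\sigma_1+\sigma_2*\tau$. All entries of (3) are now established. $\blacksquare$

**Example: (2) is not necessary.** Take $\sigma_1=\sigma_2=\mathrm{id}+\lambda$ and $\tau=\lambda$. Then $M=\mathrm{id}\cdot E+\lambda J$, where $E$ is the identity matrix and $J$ is the all-ones matrix. Since $J^2=2J$,
$$
M\boxtimes M=\mathrm{id}\cdot E+LJ,\qquad L=\mathrm{id}\otimes\lambda+\lambda\otimes\mathrm{id}+2\lambda\otimes\lambda.
$$
Here (1) reads $\varepsilon\lambda=0$ and $\Delta\lambda=L\Delta$, so (3) holds. But for rooted trees (2) fails, because $D_1(1)=\lambda(1)\otimes\lambda(1)\neq0$.

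Thus Theorem 2 covers strictly more pairs than Theorem 1. I do not claim that it gives more coproducts: this one also arises from the pair $(\mathrm{id}+2\lambda,\mathrm{id})$.

## References

These are cited for credit only. No proof above relies on a theorem from them.

- **[CK]** A. Connes and D. Kreimer, *Hopf algebras, renormalization and noncommutative geometry*, Comm. Math. Phys. 199 (1998).
- **[F]** L. Foissy, *Les algèbres de Hopf des arbres enracinés décorés, I*, Bull. Sci. Math. 126 (2002).
- **[L]** J. Lambek, *A fixpoint theorem for complete categories*, Math. Z. 103 (1968).
- **[LM]** P. van der Laan and I. Moerdijk, *Families of Hopf algebras of trees and pre-Lie algebras*, Homology Homotopy Appl. 8 (2006).
- **[Ma]** Yu. I. Manin, *Quantum Groups and Non-commutative Geometry*, CRM, Montréal, 1988.
- **[M]** I. Moerdijk, *On the Connes–Kreimer construction of Hopf algebras*, arXiv (1999); Contemp. Math. 271 (2001).
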